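\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{A short proof of the fluid and steady-state limits\\ for resource constrained pull-based dispatching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ parallel exponential servers under load $\lambda<1$. Idle servers report to a dispatcher, which can store only a limited number of reports and routes at random when it has none. Gamarnik, Tsitsiklis, and Zubeldia determined the fluid limit, the limiting steady state, and the asymptotic delay of this system in three regimes of memory size and message rate.

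We give a short, self-contained proof of these results. A single $\ell_1$ inequality yields uniqueness and global stability of fluid solutions in all three regimes, including the one with a discontinuous drift. The fluid limit is identified by balancing the upward and downward crossings of each memory level. The argument needs no coupling, no comparison of ordered trajectories, and no ergodic theorem for the memory process.
\end{abstract}

\section{Introduction}

This paper concerns the delay in a large service system whose dispatcher has little memory and receives few messages. Each job must be assigned, on arrival, to one of $n$ queues. Random assignment needs no information, but its delay does not improve as $n$ grows. Sampling a few queues for each job reduces the delay \cite{Mitz,VDK}. Letting idle servers report to the dispatcher \cite{BB,Lu} removes it in the limit, if all the reports can be stored \cite{Stolyar}.

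Gamarnik, Tsitsiklis, and Zubeldia \cite{GTZ} introduced a pull-based policy in which both the storage and the reporting rate are parameters. They showed that its delay vanishes when either resource is sufficiently plentiful, and computed the limiting delay otherwise. Their analysis faces two obstacles. The memory evolves on a faster time scale than the queue length profile, and in one regime the limiting drift is discontinuous.

\subsection{Our contribution}

We reprove the three theorems of \cite{GTZ} (well-posedness and stability of the fluid model, almost sure convergence of sample paths, and convergence of invariant distributions), together with the delay formula. The proof rests on two observations.
\begin{itemize}
\item[a)] \emph{The fluid model is nonexpansive in $\ell_1$.} This follows from a telescoping sum, and uses only the fact that the memory is more likely to be empty when more servers are busy. Continuity of the drift plays no role. The same sum, started at a later index, gives global stability. This one inequality (Lemma \ref{lem:l1}) replaces the Lipschitz estimates, the case analysis at the discontinuity, the monotonicity lemma, and the sandwich argument of \cite{GTZ}.
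\item[b)] \emph{The memory crosses each level equally often in both directions}, up to one crossing. In the limit, this gives linear equations for the fractions of time spent at the different levels, and these can be solved by hand. This replaces the coupled construction, the bounding birth-death processes, and the iterated limits of \cite{GTZ}.
\end{itemize}
The steady-state results then follow from the bound $\E[S_i^n]\le\lambda^i$ on the fraction of queues with at least $i$ jobs, which is a consequence of flow balance. We use only textbook results, and none from \cite{GTZ}.

The techniques have well-known antecedents. That order preservation and conservation of mass lead to $\ell_1$ nonexpansion is a principle of Crandall and Tartar \cite{CT}, and Mitzenmacher \cite{Mitz} used a weighted $\ell_1$ distance to prove stability for the power-of-$d$-choices. Our induction on the integrability of the coordinates is the one that \cite{GTZ}, following \cite{VDK}, applies to ordered trajectories. Taking weak limits of the occupation times of a fast variable is the method of Hunt and Kurtz \cite{HK}, which has been applied to Join-the-Shortest-Queue in \cite{MBLW}. The final passage to the steady state is a standard argument (see, e.g., \cite{BL}). What we add is the inequality in a), which absorbs the discontinuity, and a direct calculation in b) that covers both growing memory and growing message rates.

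\subsection{Outline of the paper}

Section \ref{sec:notation} fixes notation, and Section \ref{sec:results} contains the model and the statements. Sections \ref{sec:fluid}, \ref{sec:transient}, and \ref{sec:steady} treat the fluid model, the transient behavior, and the steady state, in this order. Section \ref{sec:conclusions} concludes.

\section{Notation}\label{sec:notation}

We write $[a]^+=\max\{a,0\}$, set $0^0=1$, and let $e_i$ be the $i$-th unit vector. Queue length profiles belong to the sets
\[
\cS\triangleq\big\{(s_i)_{i\ge0}: 1=s_0\ge s_1\ge s_2\ge\cdots\ge0\big\},\qquad
\cS^1\triangleq\Big\{s\in\cS:\sum_{i\ge1}s_i<\infty\Big\}.
\]
We equip $\cS$ with the distance given by $\|x\|_w^2\triangleq\sum_{i\ge0}2^{-i}x_i^2$. Since the coordinates are bounded, convergence in this distance is the same as coordinate-wise convergence, and $\cS$ is compact. Likewise, $\cS$-valued functions converge uniformly if and only if each coordinate does. We abbreviate ``uniformly on compact time intervals'' to u.o.c., and ``a.e.'' refers to Lebesgue measure on the time axis.

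\section{Model and main results}\label{sec:results}

The model and the results in this section are those of \cite{GTZ}, apart from the small extensions noted in Remark \ref{rem:scope}.

\subsection{Modeling assumptions and policy}

There are $n$ servers, each with its own unbounded FIFO queue. Arrivals form a Poisson process of rate $\lambda n$, where $0<\lambda<1$, and service times are independent unit-mean exponentials. The policy has two parameters: an integer $c(n)\in[1,n]$ and a rate $\mu(n)>0$.
\begin{itemize}
\item[a)] {\bf Memory:} The dispatcher holds at most $c(n)$ distinct server identities, called {\bf tokens}.
\item[b)] {\bf Messages:} Each idle server reports at the times of a Poisson process of rate $\mu(n)$. A report creates a token if there is room and that server does not already have one.
\item[c)] {\bf Dispatching:} An arriving job consumes a uniformly chosen token and joins the corresponding server. If the memory is empty, it joins a uniformly chosen server.
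\end{itemize}
Throughout, we assume that one of the regimes in Table \ref{tab:regimes} is in force.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Regime & Memory & Message rate\\ \hline\hline
High Memory & $c(n)\to\infty$ and $c(n)/n\to0$ & $\mu(n)=\mu$\\ \hline
High Message & arbitrary & $\mu(n)\to\infty$\\ \hline
Constrained & $c(n)=c$ & $\mu(n)=\mu$\\ \hline
\end{tabular}
\caption{The three regimes.}
\label{tab:regimes}
\end{table}

\subsection{Stochastic and fluid descriptions}

Let $S_i^n(t)$ be the fraction of servers with at least $i$ jobs, and let $M^n(t)$ be the number of tokens. A server with a token stays idle until that token is used. Hence $X^n\triangleq(S^n,M^n)$ is a Markov chain on the countable set of pairs $(s,m)$ with $s\in\cS^1$, all $ns_i$ integer, and $m$ an integer between $0$ and $\min\{c(n),n(1-s_1)\}$. From $(s,m)$ it jumps to
\[
\begin{array}{lll}
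(s+e_1/n,\,m-1) & \text{at rate} & n\lambda\ind{m>0},\\[2pt]
(s+e_i/n,\,m) & \text{at rate} & n\lambda(s_{i-1}-s_i)\ind{m=0},\qquad i\ge1,\\[2pt]
(s-e_i/n,\,m) & \text{at rate} & n(s_i-s_{i+1}),\qquad i\ge1,\\[2pt]
(s,\,m+1) & \text{at rate} & n\mu(n)(1-s_1-m/n)\ind{m<c(n)}.
\end{array}
\]
We denote these rates by $r_n(\xi,\eta)$, and the generator by $\cL_nf(\xi)\triangleq\sum_\eta r_n(\xi,\eta)(f(\eta)-f(\xi))$. For fixed $n$, the total jump rate is bounded.

For $s\in\cS$ and $p\in[0,1]$, define the flows
\[
J_1(s,p)\triangleq\lambda-s_1,\qquad J_{i+1}(s,p)\triangleq\lambda p\,s_i-s_{i+1},\quad i\ge1,
\]
and the drifts $F_i\triangleq J_i-J_{i+1}$. Explicitly,
\begin{align*}
F_1(s,p)&=\lambda(1-p\,s_1)-(s_1-s_2),\\
F_i(s,p)&=\lambda p\,(s_{i-1}-s_i)-(s_i-s_{i+1}),\qquad i\ge2.
\end{align*}
Note that $|F_i|\le1$. The list of rates gives the exact identity
\begin{equation}\label{eq:gen}
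\cL_ns_i=F_i\big(s,\ind{m=0}\big),\qquad i\ge1.
\end{equation}
The fluid model replaces the indicator by a function $P_0(s)\in[0,1]$. With $\rho(s)\triangleq\mu(1-s_1)/\lambda$, it is given by:
\begin{itemize}
\item[(i)] High Memory: $\ P_0(s)\triangleq[1-\rho(s)]^+$;
\item[(ii)] High Message: $\ P_0(s)\triangleq[1-(1-s_2)/\lambda]^+\,\ind{s_1=1}$;
\item[(iii)] Constrained: $\ P_0(s)\triangleq\big(\sum_{k=0}^c\rho(s)^k\big)^{-1}$.
\end{itemize}

\begin{definition}[Fluid solution]
A fluid solution is a function $s:[0,\infty)\to\cS^1$ whose coordinates are locally absolutely continuous and satisfy
\[
\dot s_i(t)=F_i\big(s(t),P_0(s(t))\big)\quad\text{a.e.},\qquad i\ge1.
\]
\end{definition}

The coordinates of a fluid solution are therefore $1$-Lipschitz. Absolute continuity is left implicit in \cite{GTZ}, where the proofs treat solutions as Lipschitz. It is needed because an a.e.\ derivative does not determine a merely continuous function.

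\subsection{Technical results}

In each regime, $P_0$ takes a single value $P_0^*$ on the set $\{s:s_1=\lambda\}$. This value is
\[
\Big[1-\frac{\mu(1-\lambda)}{\lambda}\Big]^+,\qquad 0,\qquad\text{or}\qquad
\Big(\sum_{k=0}^c\Big(\frac{\mu(1-\lambda)}{\lambda}\Big)^k\Big)^{-1},
\]
in the High Memory, High Message, and Constrained regimes, respectively.

\begin{theorem}[Fluid solutions]\label{thm:fluid}
For every $s^0\in\cS^1$, there is exactly one fluid solution with $s(0)=s^0$. The only equilibrium in $\cS^1$ is
\[
s_i^*=\lambda(\lambda P_0^*)^{i-1},\qquad i\ge1,
\]
and every fluid solution satisfies $\|s(t)-s^*\|_w\to0$ as $t\to\infty$.
\end{theorem}

Uniqueness and stability are proved in Section \ref{sec:fluid}, and existence in Section \ref{sec:transient}.

\begin{theorem}[Sample paths]\label{thm:paths}
Let the chains $X^n$ be defined on a common probability space, and suppose that $\|S^n(0)-s^0\|_w\to0$ almost surely, for a possibly random $s^0\in\cS^1$. Let $s(\cdot)$ be the fluid solution starting at $s^0$. Then, almost surely,
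\[
\lim_{n\to\infty}\ \sup_{0\le t\le T}\|S^n(t)-s(t)\|_w=0\qquad\text{for every }T>0.
\]
The same holds if $n$ is restricted to a subsequence.
\end{theorem}

The proof is in Section \ref{sec:transient}.

\begin{remark}\label{rem:scope}
In \cite{GTZ}, almost sure convergence is proved for one particular joint construction of the chains, $\mu(n)$ is nondecreasing, and $c(n)$ is constant in the High Message regime. We need none of these restrictions.
\end{remark}

\begin{remark}
Fast variables can also be averaged quantitatively \cite{LN,AG}. The theorems of \cite{AG} assume a finite-dimensional slow variable, a fixed finite set of fast states, and smooth rates that are proportional to $n$. None of the three regimes meets all of these conditions.
\end{remark}

\begin{proposition}[Stochastic stability]\label{prop:stab}
For every $n$, the chain $X^n$ is irreducible and positive recurrent. Under its invariant distribution $\pi^n$, we have $\E[S_i^n]\le\lambda^i$ for all $i\ge1$.
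\end{proposition}

\begin{theorem}[Invariant distributions]\label{thm:steady}
The law $\pi^n_s$ of $S^n$ under $\pi^n$ converges weakly to the point mass at $s^*$.
\end{theorem}

Both are proved in Section \ref{sec:steady}.

\subsection{Asymptotic delay}

Let $\E[W^n]$ be the steady-state mean time from the arrival of a job to the start of its service.

\begin{corollary}\label{cor:delay}
We have
\[
\lim_{n\to\infty}\E[W^n]=\frac{\lambda P_0^*}{1-\lambda P_0^*}.
\]
This limit is zero in the High Message regime and in the High Memory regime with $\mu\ge\lambda/(1-\lambda)$. It is positive in the remaining cases.
\end{corollary}

\begin{proof}
The number of waiting jobs is $n\sum_{i\ge2}S_i^n$, so Little's law gives $\E[W^n]=\lambda^{-1}\sum_{i\ge2}\E[S_i^n]$. The $i$-th term of the sum tends to $s_i^*$ by Theorem \ref{thm:steady}, and is at most $\lambda^i$ by Proposition \ref{prop:stab}. Dominated convergence gives the formula.
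\end{proof}

The phase transitions found in \cite{GTZ} can be read off from this formula. In the Constrained regime with $\mu=\alpha/(1-\lambda)$, the limiting delay is
\[
\lambda\Big(1-\lambda+\sum_{k=1}^c(\alpha/\lambda)^k\Big)^{-1}\le\Big(\sum_{k=1}^c\alpha^k\Big)^{-1},
\]
so it stays bounded as $\lambda\uparrow1$. As $c\to\infty$, it has a positive limit if $\alpha<\lambda$, is of order $1/c$ if $\alpha=\lambda$, and is of order $(\lambda/\alpha)^c$ if $\alpha>\lambda$.

\section{Fluid model analysis --- Uniqueness and stability in Theorem \ref{thm:fluid}}\label{sec:fluid}

We need two properties of $P_0$: for all $s,\tilde s\in\cS$ and some constant $C$,
\begin{align}
(s_1-\tilde s_1)\big(P_0(s)-P_0(\tilde s)\big)&\ge0,\label{eq:mono}\\
|P_0(s)-P_0^*|&\le C|s_1-\lambda|.\label{eq:lip}
\end{align}
In the High Memory and Constrained regimes, both hold because $P_0$ is a nondecreasing Lipschitz function of $s_1$. In the High Message regime, both hold, with $C=1/(1-\lambda)$, because $P_0(s)=0$ whenever $s_1<1$.

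\subsection{An $\ell_1$ inequality}

Increasing $p$ lowers the drift of $s_1$ and raises the drifts of the other coordinates by the same total amount. By \eqref{eq:mono}, the first effect always pulls two solutions together. It therefore pays for whatever the second effect does.

\begin{lemma}\label{lem:l1}
Let $s$ and $\tilde s$ be fluid solutions, and define the functions of time
\[
x\triangleq s-\tilde s,\qquad q\triangleq\lambda P_0(\tilde s),\qquad\delta\triangleq\lambda\big(P_0(s)-P_0(\tilde s)\big).
\]
Let $h_0\triangleq0$, and $h_i\triangleq q|x_i|+|\delta|s_i$ for $i\ge1$. Then, for all $k\ge1$ and $t\ge0$,
\begin{equation}\label{eq:l1}
\sum_{i\ge k}|x_i(t)|+\int_0^t|x_k(u)|\,du\le\sum_{i\ge k}|x_i(0)|+\int_0^th_{k-1}(u)\,du.
\end{equation}
\end{lemma}

\begin{proof}
Subtracting the two sets of differential equations gives, a.e.,
\begin{align*}
\dot x_1&=x_2-(1+q)x_1-\delta s_1,\\
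\dot x_i&=x_{i+1}-(1+q)x_i+qx_{i-1}+\delta(s_{i-1}-s_i),\qquad i\ge2.
\end{align*}
Fix a time $t>0$ at which these equations hold and all the Lipschitz functions $|x_i|$ are differentiable. Let $\sigma_i\in\{-1,1\}$ be any sign with $\sigma_ix_i(t)=|x_i(t)|$. The nonnegative function $|x_i|-\sigma_ix_i$ vanishes at $t$, so $\frac{d}{dt}|x_i|=\sigma_i\dot x_i$ there.

By \eqref{eq:mono}, we can choose $\sigma_1$ so that also $\sigma_1\delta(t)=|\delta(t)|$. (If $x_1(t)=0$, either sign is allowed; this takes care of the discontinuity.) Multiply the $i$-th equation by $\sigma_i$. Using $q\ge0$ and $s_{i-1}\ge s_i$, we obtain
\begin{align*}
\tfrac{d}{dt}|x_1|&\le|x_2|-(1+q)|x_1|-|\delta|s_1,\\
\tfrac{d}{dt}|x_i|&\le|x_{i+1}|-(1+q)|x_i|+q|x_{i-1}|+|\delta|(s_{i-1}-s_i),\qquad i\ge2.
\end{align*}
Both lines say that
\[
\tfrac{d}{dt}|x_i|\le\big(h_{i-1}-|x_i|\big)-\big(h_i-|x_{i+1}|\big).
\]
Summing over $k\le i\le K$ and using $h_K\ge0$ gives
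\[
\frac{d}{dt}\sum_{i=k}^K|x_i|\le h_{k-1}-|x_k|+|x_{K+1}|\quad\text{a.e.}
\]
Integrate over $[0,t]$ and let $K\to\infty$. Since both solutions take values in $\cS^1$, we have $x_{K+1}(u)\to0$ for every $u$, so the integral of the last term vanishes by bounded convergence.
\end{proof}

\subsection{Uniqueness, equilibrium, and stability}

If $s(0)=\tilde s(0)$, then \eqref{eq:l1} with $k=1$ gives $s(t)=\tilde s(t)$ for all $t$. This proves uniqueness.

The point $s^*$ belongs to $\cS^1$ and satisfies $P_0(s^*)=P_0^*$. All the flows $J_i(s^*,P_0^*)$ are zero, so $s^*$ is an equilibrium.

Now let $s$ be any fluid solution, and apply Lemma \ref{lem:l1} with $\tilde s\equiv s^*$. By \eqref{eq:lip}, we have $h_k\le|x_k|+C|x_1|$ for $k\ge1$. The case $k=1$ of \eqref{eq:l1} shows that $|x_1|$ is integrable on $[0,\infty)$. If $|x_k|$ is integrable, then so is $h_k$, and \eqref{eq:l1} shows that $|x_{k+1}|$ is integrable. Thus every $|x_k|$ is integrable and Lipschitz, and hence tends to zero as $t\to\infty$. This proves that $\|s(t)-s^*\|_w\to0$. In particular, there is no other equilibrium. \qed

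\section{Transient analysis --- Proof of Theorem \ref{thm:paths} and existence in Theorem \ref{thm:fluid}}\label{sec:transient}

We first record a standard martingale estimate (cf.\ \cite{DN}). We then apply it to functions of the queues to obtain limit trajectories, and to functions of the memory to identify them.

\subsection{Martingale estimate}

\begin{lemma}\label{lem:mart}
For each $n$, let $f_n$ be a bounded function on the state space of $X^n$. Suppose that every transition changes $f_n$ by at most $1/n$, and that $\sum_\eta r_n(\xi,\eta)|f_n(\eta)-f_n(\xi)|\le2$ for all $\xi$. Then, almost surely,
\[
Z^n(t)\triangleq f_n(X^n(t))-f_n(X^n(0))-\int_0^t\cL_nf_n(X^n(u))\,du\longrightarrow0\quad\text{u.o.c.}
\]
\end{lemma}

\begin{proof}
For a chain $X$ with bounded rates and generator $\cL$, and for any bounded $f$, the process
\[
\exp\Big(f(X(t))-f(X(0))-\int_0^t\big(e^{-f}\cL e^{f}\big)(X(u))\,du\Big)
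\]
is a martingale with mean one \cite[Chapter 4, Lemma 3.2]{EK}. Take $f=\theta f_n$ with $\theta=\pm\sqrt n$. A jump $\Delta$ of $f_n$ has $|\theta\Delta|\le1$, so
\[
e^{\theta\Delta}-1\le\theta\Delta+n\Delta^2\le\theta\Delta+|\Delta|.
\]
Hence $e^{-f}\cL_ne^f\le\theta\cL_nf_n+2$, and the martingale is at least $\exp(\theta Z^n(t)-2t)$. Doob's maximal inequality gives
\[
\mathbb{P}\Big(\sup_{t\le T}|Z^n(t)|\ge\epsilon\Big)\le2e^{2T-\epsilon\sqrt n}.
\]
This is summable in $n$ for all $T,\epsilon>0$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

We use the lemma for the following countable family of test functions:
\begin{equation}\label{eq:test}
s_i\quad(i\ge1),\qquad\frac{\ind{m>k}}{n(1+\mu(n))}\quad(k\ge0),\qquad\frac{m}{n(1+\mu(n))}.
\end{equation}
The hypotheses hold because $s_i$ changes at rate at most $2n$, and $m$ changes at rate at most $n(1+\mu(n))$.

\subsection{Identification of the limits}

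\begin{proposition}\label{prop:limits}
Fix a sample point at which $S^n(0)\to s^0\in\cS^1$ and the conclusion of Lemma \ref{lem:mart} holds for all the functions in \eqref{eq:test}. Then every subsequence of $\{S^n\}$ has a further subsequence that converges u.o.c.\ to a fluid solution starting at $s^0$.
\end{proposition}

\begin{proof}
\emph{Step 1: Compactness.} By \eqref{eq:gen},
\begin{equation}\label{eq:prelimit}
S_i^n(t)=S_i^n(0)+\int_0^tF_i\big(S^n(u),\ind{M^n(u)=0}\big)\,du+o(1)\quad\text{u.o.c.}
\end{equation}
The integral is $1$-Lipschitz in $t$, and the functions $\ind{M^n(\cdot)=k}$ are bounded in $L^2[0,T]$. By the Arzel\`a--Ascoli theorem, weak compactness in $L^2$, and diagonalization, we can pass to a further subsequence along which, for all $i$, $k$, and $T$,
\[
S_i^n\to s_i\quad\text{u.o.c.},\qquad\ind{M^n(\cdot)=k}\to p_k\quad\text{weakly in }L^2[0,T].
\]
The limits satisfy $s(0)=s^0$ and $s(t)\in\cS$. Moreover, a.e., we have $p_k\ge0$ and $\sum_kp_k\le1$, and in the Constrained regime $\sum_{k=0}^cp_k=1$.

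The product of a uniformly convergent sequence and a weakly convergent one converges weakly. Since $F_i$ is affine in $p$, we may take limits in \eqref{eq:prelimit}. Thus $s_i$ is Lipschitz, and
\begin{equation}\label{eq:limit}
\dot s_i=F_i(s,p_0)\quad\text{a.e.}
\end{equation}
Summing gives $\sum_{i=1}^K\dot s_i=\lambda-s_1-\lambda p_0s_K+s_{K+1}\le\lambda$ for every $K$. Hence $\sum_{i\ge1}s_i(t)\le\sum_{i\ge1}s_i^0+\lambda t$, and $s(t)\in\cS^1$. It remains to show that $p_0=P_0(s)$ a.e.

\smallskip
\emph{Step 2: Level crossings.} Fix $k\ge0$ such that $k<c(n)$ for all large $n$. The second test function in \eqref{eq:test} is bounded by $1/n$, so the integral of its drift tends to zero. That is, for every $t$,
\[
\int_0^t\Big[\frac{\mu(n)}{1+\mu(n)}\Big(1-S_1^n-\frac kn\Big)\ind{M^n=k}-\frac{\lambda}{1+\mu(n)}\ind{M^n=k+1}\Big]\,du\longrightarrow0.
\]
Taking limits as in Step 1 and differentiating in $t$, we obtain, a.e.,
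\begin{align}
p_{k+1}&=\rho(s)\,p_k&&\text{if }\mu(n)=\mu,\label{eq:cut}\\
(1-s_1)\,p_k&=0&&\text{if }\mu(n)\to\infty.\label{eq:cutinf}
\end{align}

\emph{Step 3: Solving for $p_0$.}
\begin{itemize}
\item[(i)] {\bf High Memory regime:} Equation \eqref{eq:cut} holds for all $k$, so $p_0\sum_{k\ge0}\rho(s)^k\le1$. This gives $p_0\le[1-\rho(s)]^+$. For the reverse inequality, use the third test function in \eqref{eq:test}. It is bounded by $c(n)/n\to0$, so the integral of its drift over any interval $[a,b]$ tends to zero. That drift is at most
\[
\frac{\mu(1-s_1)-\lambda\big(1-\ind{m=0}\big)}{1+\mu}.
\]
In the limit, $\int_a^b(\rho(s)-1+p_0)\,du\ge0$ for all $a<b$. Hence $p_0\ge1-\rho(s)$ a.e., and $p_0=P_0(s)$.

\item[(ii)] {\bf High Message regime:} By \eqref{eq:cutinf} with $k=0$, we have $p_0=0=P_0(s)$ a.e.\ on $\{t:s_1(t)<1\}$. On $\{t:s_1(t)=1\}$, the function $s_1$ is at its maximum, so $\dot s_1=0$ a.e.\ there. Equation \eqref{eq:limit} then reads $\lambda(1-p_0)=1-s_2$. Since $p_0\ge0$, this again gives $p_0=P_0(s)$.

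\item[(iii)] {\bf Constrained regime:} Equation \eqref{eq:cut} holds for $k<c$, so $p_0\sum_{k=0}^c\rho(s)^k=1$, which is $p_0=P_0(s)$.\qedhere
\end{itemize}
\end{proof}

Given $s^0\in\cS^1$, start the $n$-th chain with $S_i^n(0)=\lfloor ns_i^0\rfloor/n$ and $M^n(0)=0$. Proposition \ref{prop:limits} then produces a fluid solution starting at $s^0$. This completes the proof of Theorem \ref{thm:fluid}.

In the setting of Theorem \ref{thm:paths}, Proposition \ref{prop:limits} applies at almost every sample point. By uniqueness, all the subsequential limits at that sample point coincide with the fluid solution starting at $s^0$. The whole sequence therefore converges to it u.o.c. The argument is unchanged if $n$ runs through a subsequence, and Theorem \ref{thm:paths} follows. \qed

\section{Steady-state analysis --- Proofs of Proposition \ref{prop:stab} and Theorem \ref{thm:steady}}\label{sec:steady}

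\subsection{Stability of the finite system}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
From any state, arrivals followed by departures can lead to the state with no jobs and no tokens. From there, arrivals followed by messages can lead to any state. The chain is thus irreducible.

Write $J_i$ for $J_i(s,\ind{m=0})$, and let $\Phi(s,m)\triangleq\sum_{i\ge1}is_i$. Each state has finitely many nonzero coordinates, so \eqref{eq:gen} gives
\[
\cL_n\Phi=\sum_{i\ge1}i(J_i-J_{i+1})=\sum_{i\ge1}J_i\le\lambda-(1-\lambda)\sum_{i\ge1}s_i.
\]
The nonnegative function $\Phi$ therefore has finite drift everywhere, and drift at most $-1$ outside a finite set. Since the rates are bounded, Foster's criterion \cite{Foster} gives positive recurrence.

Under $\pi^n$, the drift of the bounded function $s_i$ has mean zero, so $\E[J_i]=\E[J_{i+1}]$ for all $i\ge1$. Also, $J_i\to0$ pointwise and boundedly as $i\to\infty$. Hence $\E[J_i]=0$ for all $i$, which means that
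\[
\E[S_1^n]=\lambda,\qquad\E[S_{i+1}^n]=\lambda\E\big[\ind{M^n=0}S_i^n\big]\le\lambda\E[S_i^n].
\]
The bound follows by induction.
\end{proof}

\subsection{Limit of the invariant distributions}

\begin{proof}[Proof of Theorem \ref{thm:steady}]
Since $\cS$ is compact, it suffices to show that any weak limit $\pi$ of a subsequence of $\{\pi_s^n\}$ is the point mass at $s^*$. Proposition \ref{prop:stab} gives $\int s_i\,d\pi\le\lambda^i$, so $\pi(\cS^1)=1$.

By Skorokhod's representation theorem, there are random variables $S^n(0)$ with laws $\pi_s^n$ that converge almost surely, along this subsequence, to some $s^0$ with law $\pi$. Draw $M^n(0)$ from its conditional law under $\pi^n$ given $S^n(0)$, and run each chain from $(S^n(0),M^n(0))$. These chains are stationary.

By Theorem \ref{thm:paths}, $S^n(t)\to s(t)$ almost surely, where $s(\cdot)$ is the fluid solution starting at $s^0$. Since $S^n(t)$ has law $\pi_s^n$, the limit $s(t)$ has law $\pi$ for every $t$. On the other hand, $s(t)\to s^*$ almost surely as $t\to\infty$, by Theorem \ref{thm:fluid}. Hence $\pi$ is the point mass at $s^*$.
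\end{proof}

\section{Conclusions and future work}\label{sec:conclusions}

The limit theorems of \cite{GTZ} follow from one $\ell_1$ inequality and a balance of level crossings. The deterministic part of the argument depends on the memory only through properties \eqref{eq:mono} and \eqref{eq:lip}, so its uniqueness and stability conclusions hold for any other token mechanism whose function $P_0$ has them.

Two questions are left open by this approach.
\begin{itemize}
\item[(i)] The compactness step gives no rate of convergence. A version of Lemma \ref{lem:l1} for the finite system might provide one.
\item[(ii)] The telescoping sum relies on exponential service times. It would be useful to know whether some distance is still nonincreasing for other service distributions.
\end{itemize}

\end{document}
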